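\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fn}{\mathfrak{n}_+}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Principal subspaces at arbitrary level]{Jet algebras, lattice paths and principal subspaces of $\fsl_n$ at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
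We prove that the Feigin--Stoyanovsky principal subspace of the simple affine vertex algebra $L_k(\fsl_n)$ is classically free for every $n\geq 2$ and every complex level $k$, and we determine its $C_2$-algebra. At each positive integer level we write its PBW-graded character as a fermionic sum whose variables are indexed by lattice paths. This gives a family of $q$-series identities. At level one the paths are the positive roots, and the two identities of Li and Milas belong to the family. We also compute the PBW-graded character at every negative integer level.
\end{abstract}

\maketitle

\section{Introduction}

For a vertex algebra $V$, the jet algebra $J_\infty(R_V)$ of Zhu's $C_2$-algebra maps onto the graded algebra $\gr V$ of Li's filtration \cite{Ar,Li}. One calls $V$ \emph{classically free} if this map is an isomorphism. We study this property for the principal subspace $W(k\Lambda_0)\subset L_k(\fsl_n)$ of Feigin and Stoyanovsky \cite{FS}.

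For $\fsl_2$ and positive integers $k$, classical freeness amounts to the known presentation of the principal subspace \cite{FS,CLM}. Li and Milas \cite{LM} proved it for all $n$ at level one. Their main theorem consists of two identities, each of which converts a sum indexed by the positive roots into the usual character formula indexed by the simple roots. More recently, Milas \cite{Mi} treated type $D$ at level one. Li and Milas \cite{LM2} showed that at nonintegral admissible levels the principal subspaces of type $A$ have no relations at all. They also showed that classical freeness can fail, namely for $\mathfrak{sp}_{2n}$, $n\geq4$, at level $-\frac12$.

In this paper we settle type $A$ at every level. We begin with the identities, in which lattice paths take the place of positive roots. A \emph{path} is a sequence of nonnegative integers
\[
0=h_0\leq h_1\geq h_2\leq h_3\geq\cdots\leq h_{2n-3}\geq h_{2n-2}=0,
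\]
not all zero, whose nonzero entries are consecutive. Let $\mathcal P_k$ be the set of paths with all $h_t\leq k$, and put
\[
|h|=\tfrac12\sum_t|h_t-h_{t-1}|,\qquad \mathbf x^h=\prod_{p=1}^{n-1}x_p^{h_{2p-1}}.
\]
For each $t$ choose any total order $\prec$ on the initial segments $h_{<t}=(h_0,\dots,h_{t-1})$ in which the zero segment is the largest. Let $[h]_t$ be the closed real interval with endpoints $h_{t-1}$ and $h_t$. Set $\epsilon_t(h,h')=1$ if
\[
h_{<t}\prec h'_{<t},\qquad h_t<h'_t,\qquad [h]_t\cap[h']_t\ \text{contains a positive integer},
\]
and $\epsilon_t(h,h')=0$ otherwise. Finally, for $\mathbf m=(m_h)_{h\in\mathcal P_k}$ define
\begin{equation}\label{form}
\begin{aligned}
\langle h,h'\rangle&=\sum_t\Bigl(\operatorname{length}\bigl([h]_t\cap[h']_t\bigr)+\epsilon_t(h,h')+\epsilon_t(h',h)\Bigr),\\
B(\mathbf m)&=\frac12\sum_{h,h'}\langle h,h'\rangle m_hm_{h'}.
\end{aligned}
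\end{equation}
We write $(q)_m=\prod_{i=1}^m(1-q^i)$, and $b_\lambda=\prod_{c\geq1}(q)_{\lambda_c-\lambda_{c+1}}$ for a partition $\lambda$. In characters, $q$ records the conformal weight, $x_p$ the multiplicity of the simple root $\alpha_p$, and $u$ the PBW degree.

\begin{thm}\label{thm1}
Let $n\geq2$ and $k\geq1$ be integers. For every choice of the orders $\prec$ the following hold.
\begin{itemize}
\item[(a)] With $\lambda^1,\dots,\lambda^{n-1}$ running over partitions with at most $k$ parts, and $\lambda^n=\varnothing$,
\begin{equation}\label{main}
\sum_{\mathbf m\in\Z_{\geq0}^{\mathcal P_k}}q^{B(\mathbf m)}\prod_{h\in\mathcal P_k}\frac{(\mathbf x^h)^{m_h}}{(q)_{m_h}}
=\sum_{\lambda^1,\dots,\lambda^{n-1}}\ \prod_{p=1}^{n-1}\frac{q^{\sum_c\lambda^p_c(\lambda^p_c-\lambda^{p+1}_c)}\,x_p^{|\lambda^p|}}{b_{\lambda^p}} .
\end{equation}
\item[(b)] The PBW-graded character of the principal subspace is
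\[
\ch[\gr W(k\Lambda_0)]=\sum_{\mathbf m\in\Z_{\geq0}^{\mathcal P_k}}q^{B(\mathbf m)}\prod_{h\in\mathcal P_k}\frac{(u^{|h|}\mathbf x^h)^{m_h}}{(q)_{m_h}} .
\]
\end{itemize}
\end{thm}

\begin{ex}
For $k=1$, the root $\alpha_i+\dots+\alpha_{j-1}$ corresponds to the path that rises at $t=2i-1$ and falls at $t=2j-2$. The order matters only for $t=2j-2$, and only on the segments that end at height one. These are indexed by $i<j$. The choice $1\prec2\prec\dots\prec j-1$ turns \eqref{main} into \cite[Theorem 1.1(b)]{LM}. The choice $j-1\prec1\prec\dots\prec j-2$ turns it into \cite[Theorem 1.1(a)]{LM}.
\end{ex}

\begin{ex}
For $\fsl_3$ and $k=2$ there are nine paths, with $h_1h_2h_3$ equal to $100$, $200$, $001$, $002$, $111$, $211$, $112$, $212$, $222$. If $\prec$ is the opposite of the lexicographic order, then
\[
\bigl(\langle h,h'\rangle\bigr)=\left(\begin{smallmatrix}
2&2&0&0&1&1&1&1&1\\
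2&4&0&0&2&3&2&3&2\\
0&0&2&2&1&1&1&1&1\\
0&0&2&4&2&2&3&3&2\\
1&2&1&2&2&2&2&2&2\\
1&3&1&2&2&4&3&4&3\\
1&2&1&3&2&3&4&4&3\\
1&3&1&3&2&4&4&6&4\\
1&2&1&2&2&3&3&4&4
\end{smallmatrix}\right).
\]
\end{ex}

To describe the $C_2$-algebras, consider for $r\geq0$ the square matrices
\begin{equation}\label{matrices}
(E_{i_a,j_b})_{0\leq a,b\leq r},\qquad 1\leq i_0\leq\dots\leq i_r<j_0\leq\dots\leq j_r\leq n .
\end{equation}
Let $A_k=\C[E_{i,j}\mid 1\leq i<j\leq n]/I_k$. Here $I_k$ is generated by the permanents of the matrices \eqref{matrices} if $k=r$, by their determinants if $k=-r$, and $I_k=0$ if $k\notin\Z$.

\begin{thm}\label{thm2}
For every $n\geq2$ and every $k\in\C$, the principal subspace $W(k\Lambda_0)$ of $L_k(\fsl_n)$ is classically free, and $R_{W(k\Lambda_0)}\cong A_k$.
\end{thm}

In particular, \cite[Conjecture 2.3]{LM} holds in type $A$, with no assumption on $L_k(\fsl_n)$. We do not treat other Lie types or non-vacuum highest weights.

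Our main tool is a version of the dual functional method of Feigin and Stoyanovsky \cite{FS}; see also \cite{AKS}. In that method, functionals are filtered by their values on products of currents placed at a common point. Here we build these products one row and one column of the matrix $(E_{i,j})$ at a time, and a path records how a product was built. At negative levels we also need the relations among bilinears in free fields. For a full rectangular matrix these were found by Linshaw and Song \cite{LS}, using standard monomials. For a triangular array we derive them from the same filtration.

Section 2 fixes notation. Section 3 bounds the Hilbert series of the jet algebra from above. In Section 4 we sum this bound, which proves Theorem \ref{thm1} and the case $k\in\Z_{>0}$ of Theorem \ref{thm2}. Section 5 passes from permanents to determinants. In Section 6 we finish the proof of Theorem \ref{thm2} and compute the characters at negative integer levels (Corollary \ref{negchar}).

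\section{Preliminaries}

\subsection{Jet algebras}
Let $I$ be an ideal of a polynomial ring $\C[X_\alpha]$. Put $X_\alpha(z)=\sum_{m\geq0}X_\alpha^{(m)}z^m$, with $X_\alpha^{(0)}=X_\alpha$. Let $I_\partial$ be the ideal generated by the coefficients of the series $f(X(z))$, $f\in I$. Then
\[
J_\infty(\C[X_\alpha]/I)=\C[X_\alpha^{(m)}]/I_\partial .
\]
The variable $X_\alpha^{(m)}$ has weight $m+1$. Inequalities between series are coefficientwise.

\subsection{Principal subspaces}
Let $\fb=\mathfrak h\oplus\fn\subset\fsl_n$ be the upper triangular subalgebra, and write $y(m)=y\otimes\tau^m$. Let $V_k(\fsl_n)$ be the vacuum module of level $k$, and $L_k(\fsl_n)$ its quotient by the maximal proper graded submodule. The principal subspace $W(k\Lambda_0)$ is the image in $L_k(\fsl_n)$ of
\[
N(k\Lambda_0)=U(\tau^{-1}\fn[\tau^{-1}])\vac .
\]

Let $W$ be the image of $N(k\Lambda_0)$ in any graded quotient of $V_k(\fsl_n)$. In weight $\Delta$, the $p$-th term of Li's filtration of $W$ is spanned by the monomials of length at most $\Delta-p$ in the modes $E_{i,j}(-m-1)$; see \cite{Li} and \cite[Section 2.2]{LM}. So $\gr W$ is also the graded algebra of the PBW filtration. There is a surjection of differential algebras
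\begin{equation}\label{surj}
\C[E_{i,j}^{(m)}]\twoheadrightarrow\gr W,\qquad E_{i,j}^{(m)}\mapsto E_{i,j}(-m-1)\vac .
\end{equation}
If its kernel is $I_\partial$ for a homogeneous ideal $I\subset\C[E_{i,j}]$, then $R_W=\C[E_{i,j}]/I$ and $W$ is classically free.

We use Georgiev's theorem \cite{Ge}: for a positive integer $k$, the character of $W(k\Lambda_0)$ in the variables $q,x_1,\dots,x_{n-1}$ is the right-hand side of \eqref{main}.

\section{An upper bound for the jet algebra}

\subsection{Shapes}
We work in slightly greater generality, which is needed in Section 5. A \emph{shape} is a partition of a set of letters $\{1,\dots,L\}$ into \emph{rows} $R$ and \emph{columns} $C$. Put
\[
S=\C[X_{i,j}^{(m)}\mid i\in R,\ j\in C,\ i<j,\ m\geq0].
\]
Let $J_r^+\subset S$ be generated by the coefficients of the permanents of the matrices
\[
(X_{i_a,j_b}(z))_{0\leq a,b\leq r},\qquad i_0\leq\dots\leq i_r<j_0\leq\dots\leq j_r .
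\]
Define $J_r^-$ in the same way with determinants. Give $X_{i,j}^{(m)}$ the \emph{content} $e_i+e_j\in\Z^L$, and write $S_\bd$ for the part of content $\bd=(d_1,\dots,d_L)$. The Hilbert series $HS$ records weight by $q$ and content by $\mathbf y^\bd=\prod y_t^{d_t}$.

The \emph{staircase} is the shape with $L=2n-2$ whose rows are the odd letters. For this shape, $E_{i,j}\mapsto X_{2i-1,2j-2}$ identifies $J_\infty(A_{\pm r})$ with $S/J_r^\pm$.

For any shape, a \emph{segment} of length $t$ is a sequence $(h_0=0,h_1,\dots,h_t)$ of nonnegative integers whose nonzero entries are consecutive, with $h_s\geq h_{s-1}$ for $s\in R$ and $h_s\leq h_{s-1}$ for $s\in C$. A \emph{path} is a nonzero segment of length $L$ with $h_L=0$. Its content is $\bd(h)=(|h_t-h_{t-1}|)_t$. We choose orders $\prec$ and define $\mathcal P_k$, $|h|$, $\epsilon_t$, $\langle\,,\rangle$ and $B$ as in the introduction. Note that $\langle h,h\rangle=2|h|$.

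For a row $i$ put $X_i(v,z)=\sum_{j\in C,\,j>i}v_jX_{i,j}(z)$. To a segment $h$ of length $t$ we attach a series $\Phi_h(v,z)$, homogeneous of degree $h_t$ in the variables $v_j$ with $j\in C$, $j>t$. It equals $1$ for $t=0$, and
\[
\Phi_h=\begin{cases}
\Phi_{h_{<t}}\cdot X_t(v,z)^{h_t-h_{t-1}}&\text{if }t\in R,\\
\text{the coefficient of }v_t^{\,h_{t-1}-h_t}\text{ in }\Phi_{h_{<t}}&\text{if }t\in C.
\end{cases}
\]
Thus $\Phi_h$ is a sum of products, each containing $h_t$ factors $\sum_{j>t}v_jX_{i,j}(z)$ with $i\leq t$. A product of $k+1$ such factors is a combination of permanents. Hence
\begin{equation}\label{wheel}
h_t>k\quad\Longrightarrow\quad\text{all coefficients of $\Phi_h$ lie in $J_k^+$.}
\end{equation}

\subsection{Configurations}
Fix a content $\bd$. A \emph{$t$-configuration} is a multiset $\bh=\{h^1,\dots,h^\ell\}$ of nonzero segments of length $t$ such that $\sum_a|h^a_s-h^a_{s-1}|=d_s$ for all $s\leq t$. There are finitely many. We obtain the truncation $\bh_{\leq s}$ by truncating all segments to length $s$ and discarding those that become zero.

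List the members of a $(t-1)$-configuration in increasing order for $\prec$, followed by infinitely many zero segments. An extension to a $t$-configuration is given by the sequence $(g_1,g_2,\dots)$ of new last entries. This sequence is unique if we require it to decrease weakly along equal segments. One extension is \emph{higher} than another if it has larger $\sum g_a^2$, or if the sums agree and its sequence is lexicographically larger. We compare two $t$-configurations by their first distinct truncations. This is a total order.

Let $\varphi$ be an element of the graded dual of $S_\bd$, extended by zero to the other contents. For a $t$-configuration $\bh$, and $Y$ in the subalgebra generated by the $X_{i,j}^{(m)}$ with $i>t$, put
\[
\varphi_\bh(Y)=\varphi\Bigl(Y\prod_a\Phi_{h^a}(v^a,z_a)\Bigr).
\]
This is a polynomial in independent variables $v^a_j$, $z_a$. For $t=0$ we recover $\varphi$. For $t=L$ we take $Y=1$ and get a polynomial in $z_1,\dots,z_\ell$, which vanishes unless every $h^a$ is a path.

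\begin{lem}\label{extend}
For a $(t-1)$-configuration $\bh$, we have $\varphi_\bh\neq0$ if and only if $\varphi_{\bh'}\neq0$ for some extension $\bh'$ of $\bh$.
\end{lem}

\begin{proof}
If $t\in C$, the $\varphi_{\bh'}$ are the coefficients of $\varphi_\bh$ with respect to the variables $v^a_t$. If $t\in R$, each value of $\varphi_{\bh'}$ is a combination of values of $\varphi_\bh$ with polynomial coefficients. Conversely, adjoining $d_t$ segments $(0,\dots,0,1)$ produces generating functions for all values of $\varphi_\bh$.
\end{proof}

For $\varphi\neq0$, call the highest $L$-configuration $\bh$ with $\varphi_\bh\neq0$ the \emph{leading configuration} of $\varphi$. By Lemma \ref{extend} it exists, $\varphi_{\bh_{\leq t}}\neq0$ for all $t$, and $\varphi_{\bh'}=0$ for every $t$-configuration $\bh'$ higher than $\bh_{\leq t}$.

\begin{prop}\label{divide}
If $\bh$ is the leading configuration of $\varphi$, then $\varphi_\bh$ is divisible by
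\[
\Delta_\bh=\prod_{a<b}(z_a-z_b)^{\langle h^a,h^b\rangle}.
\]
If moreover $\varphi(J_k^+)=0$, then every $h^a$ lies in $\mathcal P_k$.
\end{prop}

\begin{proof}
The second assertion follows from \eqref{wheel}. For the first, fix $a\neq b$. Let $\fm_t$ be the ideal generated by $z_a-z_b$ and the differences $v^a_j-v^b_j$ with $j>t$. Let $N_t$ be $\min(h^a_t,h^b_t)$ plus the sum of the first $t$ terms of $\langle h^a,h^b\rangle$ in \eqref{form}. We prove by induction on $t$ that
\[
\varphi_{\bh_{\leq t}}(Y)\in\fm_t^{N_t}\quad\text{for all }Y .
\]
The case $t=0$ is trivial, and the case $t=L$ is the assertion.

Write $(p,p')=(h^a_{t-1},h^b_{t-1})$ and $(g,g')=(h^a_t,h^b_t)$. We may assume $g\geq g'$. Then $\epsilon_t(h^a,h^b)=0$, and we put $\epsilon=\epsilon_t(h^b,h^a)$. Replace $(g,g')$ by another allowed pair $(y,y')$ with the same sum, and keep all other segments. The resulting $t$-configuration is higher than $\bh_{\leq t}$, so its polynomial vanishes, in the following cases:
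\begin{equation}\label{higher}
|y-y'|>g-g',\qquad\text{or}\qquad (y,y')=(g',g)\ \text{ and }\ \epsilon=1 .
\end{equation}
When $\epsilon=1$ the intervals $[h^a]_t$ and $[h^b]_t$ meet, so the pair $(g',g)$ is allowed.

\smallskip
\emph{Case $t\in R$.} Here $\fm_t=\fm_{t-1}$. Let $X_a=X_t(v^a,z_a)$, $X_b=X_t(v^b,z_b)$ and $d=g+g'-p-p'$. The polynomial attached to $(y,y')=(p+i,p'+d-i)$ has the form
\[
f_i=\Psi(X_a^iX_b^{d-i})=\sum_{m=0}^d\binom im\Psi\bigl((X_a-X_b)^mX_b^{d-m}\bigr).
\]
Here $\Psi$ multiplies by $Y$ and by the row $t$ factors of the other segments, and then applies $\varphi_{\bh_{\leq t-1}}$. By induction, the $m$-th summand lies in $\fm_t^{N_{t-1}+m}$. If $g'=0$, then $N_t=N_{t-1}$ and we are done.

Let $g'>0$, so that all $0\leq i\leq d$ are allowed. Use the generators of $\fm_t$ as coordinates in place of $z_a,v^a$. The part of $f_i$ of degree $N_{t-1}+m$ in these coordinates is a polynomial in $i$ of degree at most $m$. By \eqref{higher}, $f_i$ vanishes for at least
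\[
M=(g'-p')+(g'-p)_++\epsilon
\]
values of $i$, where $s_+=\max(s,0)$. The three terms count the pairs with $y>g$, the pairs with $y<g'$, and the swapped pair. Hence every $f_i$ lies in $\fm_t^{N_{t-1}+M}$. Now
\[
\min(p,p')+M=g'+\bigl(g'-\max(p,p')\bigr)_++\epsilon,
\]
and the middle term on the right is the length of $[p,g]\cap[p',g']$. So $N_{t-1}+M=N_t$.

\smallskip
\emph{Case $t\in C$.} In $\varphi_{\bh_{\leq t-1}}(Y)$, extract the prescribed coefficients of the variables $v^c_t$, $c\neq a,b$, and then set $v^a_t=\theta$, $v^b_t=1$. By induction the result $\sum_i\theta^if_i$ lies in $(\theta-1,\fm_t)^{N_{t-1}}$. Here $f_i$ is the polynomial attached to the pair with $y=p-i$. By \eqref{higher}, apart from $(g,g')$ only the pairs $(g-s,g'+s)$ with $1\leq s\leq\min(g,p')-g'$ can contribute, and $s=g-g'$ is excluded when $\epsilon=1$. There are
\[
M=\min(g,p')-g'-\epsilon
\]
such pairs. Apply the product of the $M$ corresponding operators $\theta\partial_\theta-i$, and set $\theta=1$. This leaves a nonzero multiple of $f_{p-g}$, which therefore lies in $\fm_t^{N_{t-1}-M}$. Now
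\[
\min(p,p')-M=g'+\bigl(\min(p,p')-g\bigr)_++\epsilon,
\]
and the middle term on the right is the length of $[g,p]\cap[g',p']$. So $N_{t-1}-M=N_t$.
\end{proof}

\begin{cor}\label{upper}
For every shape and every $k\geq1$,
\[
HS(S/J_k^+)\leq Z_k:=\sum_{\mathbf m\in\Z_{\geq0}^{\mathcal P_k}}q^{B(\mathbf m)}\prod_{h\in\mathcal P_k}\frac{\mathbf y^{m_h\bd(h)}}{(q)_{m_h}} .
\]
\end{cor}

\begin{proof}
Filter the graded dual of $(S/J_k^+)_\bd$ by the leading configuration. Suppose that $\bh$ contains each path $h$ exactly $m_h$ times. The map $\varphi\mapsto\varphi_\bh/\Delta_\bh$ embeds the corresponding subquotient into a polynomial ring. Since $\langle h,h\rangle$ is even, the image consists of polynomials symmetric in each group of $m_h$ variables. The weight of a homogeneous $\varphi$ exceeds the degree of its image by $\deg\Delta_\bh+\sum_a|h^a|=B(\mathbf m)$.
\end{proof}

\section{$q$-series identities}

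For partitions $\mu\subset\lambda$ put
\[
\qbin\lambda\mu=\prod_{c\geq1}\binom{\lambda_c-\mu_{c+1}}{\mu_c-\mu_{c+1}}_q,\qquad
K(\lambda,\mu)=K(\mu,\lambda)=q^{\frac12\sum_c(\lambda_c-\mu_c)^2}\,b_\mu\qbin\lambda\mu ,
\]
where $\binom ab_q$ is the Gaussian binomial coefficient.

\subsection{Warm up: two partitions}
For partitions with one part, the next lemma is the coefficient form of the pentagon identity used in \cite[Section 4.1]{LM}. The general case follows from classical counting formulas; compare Warnaar's Hall--Littlewood identities \cite{Wa}.

\begin{lem}\label{pentagon}
For all partitions $\lambda,\nu$,
\[
\sum_{\mu\subset\lambda\cap\nu}\frac{K(\lambda,\mu)K(\nu,\mu)}{b_\mu}=q^{\frac12\sum_c(\lambda_c-\nu_c)^2}.
\]
\end{lem}

\begin{proof}
The claim is equivalent to the polynomial identity
\begin{equation}\label{poly}
\sum_\mu q^{\sum_c(\lambda_c-\mu_c)(\nu_c-\mu_c)}\,b_\mu\qbin\lambda\mu\qbin\nu\mu=1 .
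\end{equation}
It suffices to check it at $q=1/p$ for all primes $p$. Let $G_\lambda$ be the abelian $p$-group whose type is the conjugate of $\lambda$. By Birkhoff's formula \cite{Bu}, it has $p^{\sum\mu_c(\lambda_c-\mu_c)}\qbin\lambda\mu$ subgroups isomorphic to $G_\mu$, and by duality as many quotients. Also $|\operatorname{Aut}G_\mu|=p^{\sum\mu_c^2}b_\mu$ \cite[II.1]{Mac}. Counting the $p^{\sum\lambda_c\nu_c}$ homomorphisms $G_\lambda\to G_\nu$ by the type of their image gives \eqref{poly}.
\end{proof}

\subsection{General case}

\begin{prop}\label{transfer}
For every shape,
\begin{equation}\label{transf}
Z_k=\sum\ \prod_{t=1}^Ly_t^{\,\left||\nu^t|-|\nu^{t-1}|\right|}\,\frac{K(\nu^{t-1},\nu^t)}{b_{\nu^t}} .
\end{equation}
The sum is over partitions $\varnothing=\nu^0,\nu^1,\dots,\nu^L=\varnothing$ with at most $k$ parts, such that $\nu^{t-1}\subset\nu^t$ for $t\in R$ and $\nu^{t-1}\supset\nu^t$ for $t\in C$.
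\end{prop}

\begin{proof}
For a $t$-configuration, let $\nu^t_c$ be the number of its segments with $h_t\geq c$. Give the configuration the mass $q^{B_t}/\prod(q)_m$. Here $m$ runs over the multiplicities of its segments, and $B_t$ is defined like $B$, using the first $t$ terms of \eqref{form}. Fix a $(t-1)$-configuration. It suffices to show that its extensions with a given $\nu^t$ have total mass equal to its own mass times $K(\nu^{t-1},\nu^t)/b_{\nu^t}$.

Let $\mu\subset\lambda$ be the two partitions $\nu^{t-1},\nu^t$. Exactly $\lambda_c-\mu_c$ of the intervals $[h^a]_t$ contain $[c-1,c]$. So the lengths contribute $q^{\frac12\sum(\lambda_c-\mu_c)^2}$.

List the segments with $h_{t-1}>0$ in increasing order for $\prec$. If $t\in R$, follow them by the $\lambda_1-\mu_1$ zero segments that are to become nonzero. For a group of $m$ equal segments, of which $m_g$ receive the new last entry $g$, we have
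\[
\prod_g\frac1{(q)_{m_g}}=\frac1{(q)_m}\sum q^{\#\{a<b\,:\,g_a<g_b\}},
\]
summed over all arrangements of these entries. Combine this with the terms $\epsilon_t$. The factor still to be computed is $\sum_gq^{\operatorname{inv}(g)}$, divided by $(q)_{\lambda_1-\mu_1}$ if $t\in R$. Here $g$ runs over all assignments of last entries to the list that produce $\nu^t$. The statistic $\operatorname{inv}(g)$ counts the pairs $a<b$ with $g_a<g_b$ whose intervals share a positive integer.

Let $t\in R$. For $c=1,2,\dots$ in turn, choose the $\lambda_c-\lambda_{c+1}$ segments with $g_a=c$ among the $\lambda_c-\mu_{c+1}$ segments with $h^a_{t-1}\leq c\leq g_a$. This choice determines the pairs counted by $\operatorname{inv}$ whose smaller entry is $c$. So the factor is
\[
\frac1{(q)_{\lambda_1-\mu_1}}\prod_c\binom{\lambda_c-\mu_{c+1}}{\lambda_c-\lambda_{c+1}}_q=\frac{b_\mu}{b_\lambda}\qbin\lambda\mu .
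\]
Let $t\in C$. For $c=k,k-1,\dots,1$ in turn, choose the $\mu_c-\mu_{c+1}$ segments with $g_a=c$ among the $\lambda_c-\mu_{c+1}$ segments with $g_a\leq c\leq h^a_{t-1}$. This determines the pairs whose larger entry is $c$, and the factor is $\qbin\lambda\mu$. In both cases the total is $K(\lambda,\mu)/b_{\nu^t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
Take the staircase, and specialize the $y_t$ so that $y_{2i-1}y_{2j-2}=x_i\cdots x_{j-1}$. Then $Z_k$ becomes the left-hand side of \eqref{main}. In \eqref{transf}, put $\lambda^p=\nu^{2p-1}$ and sum over each $\nu^{2p}$ by Lemma \ref{pentagon}. With $\lambda^0=\lambda^n=\varnothing$, the result is
\[
\sum_{\lambda^1,\dots,\lambda^{n-1}}q^{\frac12\sum_{p=0}^{n-1}\sum_c(\lambda^p_c-\lambda^{p+1}_c)^2}\prod_{p=1}^{n-1}\frac{x_p^{|\lambda^p|}}{b_{\lambda^p}},
\]
which is the right-hand side of \eqref{main}.
\end{proof}

\begin{cor}\label{positive}
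For every positive integer $k$, Theorem \ref{thm1}(b) and Theorem \ref{thm2} hold. Moreover, $HS(S/J_k^+)=Z_k$ for every shape.
\end{cor}

\begin{proof}
In $L_k(\fsl_n)$ we have $E_{1,n}(-1)^{k+1}\vac=0$. Conjugating by $GL_p\times GL_{n-p}$ gives
\[
\Bigl(\sum_{i\leq p<j}w_iv_jE_{i,j}(-1)\Bigr)^{k+1}\vac=0
\]
for all $w,v$. The modes here commute, and the coefficients in $w,v$ are nonzero multiples of the permanents of the matrices \eqref{matrices}. So \eqref{surj} induces a surjection $J_\infty(A_k)\to\gr W(k\Lambda_0)$.

By Corollary \ref{upper}, Theorem \ref{thm1}(a) and Georgiev's theorem, the Hilbert series of $J_\infty(A_k)$ in $q,x_1,\dots,x_{n-1}$ is at most the character of $W(k\Lambda_0)$. Hence the surjection is an isomorphism, and Corollary \ref{upper} is an equality for the staircase in every content. Specializing $y_{2i-1}y_{2j-2}=ux_i\cdots x_{j-1}$ gives Theorem \ref{thm1}(b). Any shape is obtained from a staircase by deleting letters, which amounts to setting the corresponding $y_t$ to zero in $HS(S/J_k^+)$ and in \eqref{transf}.
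\end{proof}

\section{From permanents to determinants}

\subsection{Polarization}\label{polar}
Given a shape and a content $\bd$, replace each letter $t$ by $d_t$ consecutive letters of the same kind. Let $M$ be the part of content $(1,\dots,1)$ for the new shape. It is a module over $G=\prod_t\mathfrak S_{d_t}$. Substitute $X_{i,j}\mapsto\sum X_{i',j'}$, summed over the copies of $i$ and $j$, and take the component in $M$. This identifies $S_\bd$ with $M^G$. The substitution $X_{i',j'}\mapsto X_{i,j}$ is inverse to it up to the factor $|G|$. Both maps respect the ideals $J_r^\pm$.

The coefficients of the series
\[
X_\sigma=\prod_{i\in R}X_{i,\sigma(i)}(w_i)
\]
form a basis of $M$, where $\sigma\colon R\to C$ runs over the bijections of the new shape with $\sigma(i)>i$. Define $\sgn\sigma$ using the orders on $R$ and $C$. The involution $\omega\colon X_\sigma\mapsto\sgn(\sigma)X_\sigma$ exchanges $M\cap J_r^+$ and $M\cap J_r^-$. It twists the action of $G$ by the sign character.

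\subsection{Relations among bilinears}
Let $r\geq1$, and define
\[
\pi\colon S\to\C[\xi_{t,c}^{(m)}\mid 1\leq t\leq L,\ 1\leq c\leq r,\ m\geq0],\qquad
X_{i,j}(z)\mapsto\sum_{c=1}^r\xi_{i,c}(z)\xi_{j,c}(z).
\]
When all rows precede all columns, the next result is due to Linshaw and Song \cite{LS}.

\begin{prop}\label{sft}
For every shape, $\ker\pi=J_r^-$.
\end{prop}

\begin{proof}
Clearly $J_r^-\subset\ker\pi$. Polarization preserves $\ker\pi$, because it corresponds to $\xi_{t,c}\mapsto\sum\xi_{t',c}$. So we may assume that the content is $(1,\dots,1)$ and work in $M$.

For a colouring $c\colon\{1,\dots,L\}\to\{1,\dots,r\}$ and a polynomial $F(w_1,\dots,w_L)$, define a functional on $M$ by
\[
\varphi^{c,F}(X_\sigma)=\begin{cases}\sgn(\sigma)\,F|_{w_{\sigma(i)}=w_i}&\text{if $\sigma$ preserves colours},\\0&\text{otherwise}.\end{cases}
\]
Then $\varphi^{c,F}\circ\omega$ factors through $\pi$. Indeed, compose $\pi$ with the functional that sends $\prod_t\xi_{t,c(t)}(w_t)$ to $F$ and kills the products with other colourings. In particular $\varphi^{c,F}$ kills $M\cap J_r^+$. It suffices to show that these functionals span the annihilator of $M\cap J_r^+$.

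A configuration of paths now partitions the letters into blocks, one for each path: $t$ belongs to the path that moves at time $t$. The series $\prod_a\Phi_{h^a}(z_a)$ is the sum of the $X_\sigma$ over the $\sigma$ that preserve the blocks, with $w_t=z_a$ for $t$ in block $a$. On this series, $\varphi^{c,F}$ takes the value $\pm F$, specialized in the same way, times a product of determinants. There is one determinant for each block and colour. Its matrix has entry $1$ for $i<j$ and $0$ otherwise, where $i$ and $j$ run over the rows and columns of that block and colour. (The value is zero if one of these matrices is not square.) The determinant is $1$ if these letters alternate as row, column, \dots, row, column, and it is $0$ otherwise.

Let $\varphi\neq0$ kill $M\cap J_r^+$, and let $\bh$ be its leading configuration. By Proposition \ref{divide}, all $h^a$ lie in $\mathcal P_r$ and $\varphi_\bh=F_0(z_1,\dots,z_\ell)\Delta_\bh$ for some polynomial $F_0$. Let $a(t)$ be the block of the letter $t$, and $i_a$ the first letter of block $a$. Put $c(t)=\max(h^{a(t)}_{t-1},h^{a(t)}_t)$. Let $T_t$ be the set of $b\neq a(t)$ with $h^b_{t-1}=h^{a(t)}_{t-1}>0$ and
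\[
h^b_{<t}\prec h^{a(t)}_{<t}\ \text{ if }t\in R,\qquad h^{a(t)}_{<t}\prec h^b_{<t}\ \text{ if }t\in C .
\]
Define
\[
F=F_0(w_{i_1},\dots,w_{i_\ell})\prod_t\prod_{b\in T_t}(w_t-w_{i_b}).
\]

The letters of block $a$ and colour $\kappa$ are the times at which $h^a$ crosses the height $\kappa-\frac12$, so they alternate. For distinct members of $\bh$ all lengths in \eqref{form} vanish, and the nonzero $\epsilon_t$ correspond exactly to the pairs $\{a(t),b\}$ with $b\in T_t$. Hence $\varphi^{c,F}_\bh=\pm F_0\Delta_\bh$.

Let $\bh'$ be a higher configuration of paths, and let $t$ be the first time at which the truncations differ. Then $\bh'$ attaches the letter $t$ to the segment $h^b_{<t}$ for some $b\neq a(t)$ with $h^b_{t-1}>0$. There are three cases.
\begin{itemize}
\item $b\in T_t$. Then $t$ and $i_b$ lie in one block of $\bh'$, so $F$ specializes to zero.
\item $t\in R$ and $h^b_{t-1}\geq c(t)$. Then the preceding letter of colour $c(t)$ in that block is also a row, so alternation fails.
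\item $t\in C$ and $h^b_{t-1}<c(t)$. Then the preceding letter of colour $c(t)$ in that block is a column or does not exist, so alternation fails.
\end{itemize}
Thus $\varphi^{c,F}_{\bh'}=0$. Therefore $\varphi\mp\varphi^{c,F}$ is zero or has a lower leading configuration, and we conclude by induction.
\end{proof}

\section{Negative and nonintegral levels}

For $k=0$ both $W(k\Lambda_0)$ and $A_k$ equal $\C$. By Corollary \ref{positive}, it remains to treat $k\notin\Z_{\geq0}$, which we assume from now on. If $k$ is a negative integer, put $r=-k$. If $k\notin\Z$, put $r=n$. In both cases $I_k=I_{-r}$, so Proposition \ref{sft} says that $\pi$ is injective on $J_\infty(A_k)$.

\subsection{Free field realization}
Let $k=-r$. Consider the $\beta\gamma$-system with generators $\beta_{i,c},\gamma_{i,c}$, where $1\leq i\leq n$ and $1\leq c\leq r$. The standard homomorphism from $V_k(\fsl_n)$ to this system sends $E_{i,j}$ to $\sum_c{:}\beta_{i,c}\gamma_{j,c}{:}$ for $i\neq j$ \cite{FF}. Let $\widetilde W$ be the image of $N(k\Lambda_0)$. For $k\notin\Z$, let $\widetilde W=N(k\Lambda_0)$. In both cases there is a surjection of graded $\fb[\tau]$-modules $\widetilde W\to W(k\Lambda_0)$.

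\begin{lem}\label{tilde}
The map \eqref{surj} induces an isomorphism $J_\infty(A_k)\cong\gr\widetilde W$.
\end{lem}

\begin{proof}
For $k\notin\Z$ this is the PBW theorem. Let $k=-r$, and view the $\beta\gamma$-system as a polynomial ring in its creation modes. Identify the $\xi$ of row $i$ with $\beta_{i,c}$, and those of column $j$ with $\gamma_{j,c}$. The operator $E_{i,j}(-m-1)$ raises the polynomial degree by at most two, and its top part is multiplication by $\pi(E_{i,j}^{(m)})$. So the kernel of \eqref{surj} lies in $\ker\pi=(I_k)_\partial$.

Conversely, the row and column indices in \eqref{matrices} are disjoint, so the free fields involved have no contractions. The state $\det(E_{i_a,j_b}(-1))\vac$ is therefore the image of the determinant under $\pi$, which is zero.
\end{proof}

\subsection{Passing to the simple quotient}
Put $\rho=\min(r,\lfloor n/2\rfloor)$ and
\[
D_s=\det(E_{i,n+1-j})_{1\leq i,j\leq s},\qquad 1\leq s\leq\rho .
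\]
The Lie algebra $\fb[\tau]$ preserves the PBW filtration of $\widetilde W$. It acts on $J_\infty(A_k)$ by the derivations $y(l)E_{i,j}(z)=z^l[y,E_{i,j}](z)$. The next lemma is a jet version of the classical description of the $\fn$-invariants of $S(\fn)$ by Kostant's cascade \cite{Ko}.

\begin{lem}\label{invariants}
Let $f\in J_\infty(A_k)$ be a nonzero $\mathfrak h$-weight vector killed by $\fn+\tau\fb[\tau]$. Then $f$ is a scalar multiple of a monomial in $D_1,\dots,D_\rho$.
\end{lem}

\begin{proof}
Let $\mathcal O=\C[[z]]$. Let $\mathcal Z$ be the set of arrays $X=(X_{i,j})_{i<j}$ over $\mathcal O$ at which $I_k$ vanishes and $D_1,\dots,D_\rho$ are units. Elements of $J_\infty(A_k)$ define functions on $\mathcal Z$, and are determined by them. Indeed, if $f'\neq0$, then the polynomial $\pi(f'D_1\cdots D_\rho)$ is nonzero, and a point where it does not vanish gives an element of $\mathcal Z$ where $f'\neq0$.

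Let $\mathsf B\subset GL_n$ be the upper triangular group. The coadjoint action of $\mathsf B(\mathcal O)$ on $\fn^*\otimes\mathcal O$ preserves $\mathcal Z$, and we claim that it is transitive there. Since $X_{1,n}$ is a unit, elements $1+cE_{1,i}$ clear the rest of the last column, and then elements $1+cE_{j,n}$ clear the rest of the first row. The array on the indices $2,\dots,n-1$ now satisfies the same conditions with $r-1$ and $\rho-1$ in place of $r$ and $\rho$. After $\rho$ steps only the entries $X_{s,n+1-s}$, $s\leq\rho$, are nonzero. They are units, and a diagonal matrix makes them equal to $1$. Call the resulting array $X_0$.

By hypothesis, $f$ is invariant under the kernel of $\mathsf B(\mathcal O)\to\mathsf B$ and under the unipotent radical of $\mathsf B$. The same holds for the $D_s$. Hence these functions are determined by their values on the orbit of $X_0$ under constant diagonal matrices. On that orbit the weight vector $f$ is a multiple of a monomial in the entries $X_{s,n+1-s}=D_s/D_{s-1}$, where $D_0=1$. So $f=c\prod D_s^{a_s}$ on $\mathcal Z$, with $a_s\in\Z$.

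Finally, restrict to constant arrays supported in the $\rho\times\rho$ corner. The ideal $I_k$ vanishes on all of them, $f$ is a polynomial there, and the $D_s$ are distinct irreducible polynomials. Thus all $a_s\geq0$.
\end{proof}

The following computation of the contravariant form is classical; compare \cite{FK}.

\begin{lem}\label{nonzero}
Let $w\in V_k(\fsl_n)$ be obtained from a monomial in $D_1,\dots,D_\rho$ by substituting $E_{i,j}(-1)$ for $E_{i,j}$ and applying the result to $\vac$. Then $w$ is killed by $\fn+\tau\fb[\tau]$, and its image in $L_k(\fsl_n)$ is nonzero.
\end{lem}

\begin{proof}
The $\rho\times\rho$ corner $\mathfrak a\subset\fn$ is an abelian ideal of $\fb$, orthogonal to $\fb$. So $\tau\fb[\tau]$ kills $S(\mathfrak a\tau^{-1})\vac$. The $D_s$ are $\fn$-invariant, so $\fn$ kills $w$.

For $X\in\mathfrak a$ and $Y\in\mathfrak a^\top$, the coefficient of $\vac$ in $e^{Y(1)}e^{X(-1)}\vac$ is the formal series $\det(1+XY)^k$. To see this, note that the elements $X(-1)$, $Y(1)$ generate a copy of $\fsl_{2\rho}$. In $L_1(\fsl_n)$ the vacuum generates its module $\Lambda^\rho\C^{2\rho}$, and the formula at level one is the Cauchy--Binet formula. Tensor powers give all positive integer levels, and in each degree both sides are polynomial in the level.

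By the dual Cauchy identity and the hook-content formula \cite[I.3, I.4]{Mac},
\[
\det(1+XY)^k=\sum_{\ell(\lambda)\leq\rho}s_\lambda(XY)\prod_{(i,j)\in\lambda}\frac{k+i-j}{\operatorname{hook}(i,j)} .
\]
The function $s_\lambda(XY)$ defines a nondegenerate pairing between the summands of type $\lambda$ in the Cauchy decompositions of $S(\mathfrak a)$ and $S(\mathfrak a^\top)$. No factor $k+i-j$ vanishes, since either $k\notin\Z$, or $k=-r$ and $i-j<\rho\leq r$. So some element of $U(\mathfrak a^\top\tau)$ maps $w$ to $\vac$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{tilde}, it suffices to show that $\widetilde W\to W(k\Lambda_0)$ is injective. Suppose it is not. In the lowest conformal weight of the kernel, choose a nonzero $\mathfrak h$-weight vector $w'$ killed by $\fn$. It is also killed by $\tau\fb[\tau]$.

By Lemma \ref{invariants}, after rescaling, the symbol of $w'$ is a monomial in the $D_s$. In particular, the PBW degree of $w'$ equals its conformal weight. Let $w\in\widetilde W$ be the image of the vector attached to this monomial in Lemma \ref{nonzero}. Then $w'-w$ is a weight vector killed by $\fn+\tau\fb[\tau]$, of the same conformal weight and smaller PBW degree. Lemma \ref{invariants} forces $w'=w$. This contradicts Lemma \ref{nonzero}.
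\end{proof}

\subsection{Character formula}
For partitions $\mu\subset\lambda$ put
\[
\mathsf e(\lambda,\mu)=\prod_{c\geq1}\binom{\lambda_c-\lambda_{c+1}}{\lambda_c-\mu_c}_q .
\]

\begin{cor}\label{negchar}
For every integer $r\geq1$,
\[
\ch[\gr W(-r\Lambda_0)]=\sum\ \prod_{p=1}^{n-1}(uq)^{|\lambda^p|-|\mu^p|}\,x_p^{|\lambda^p|}\,\frac{b_{\mu^p}}{b_{\lambda^p}}\,\mathsf e(\lambda^p,\mu^{p-1})\,\mathsf e(\lambda^p,\mu^p).
\]
The sum is over partitions $\varnothing=\mu^0\subset\lambda^1\supset\mu^1\subset\dots\subset\lambda^{n-1}\supset\mu^{n-1}=\varnothing$ with at most $r$ parts.
\end{cor}

\begin{proof}
Let $P_{\lambda'}$ be the Hall--Littlewood function with parameter $q$ indexed by the conjugate of $\lambda$. For a symmetric function $f$, let $f(\lambda,\mu)$ be the coefficient of $P_{\lambda'}$ in $fP_{\mu'}$. For $d=|\lambda|-|\mu|$, the elementary and complete symmetric functions satisfy
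\[
\mathsf e_d(\lambda,\mu)=\mathsf e(\lambda,\mu),\qquad \mathsf h_d(\lambda,\mu)=q^{\sum_c\binom{\lambda_c-\mu_c}2}\qbin\lambda\mu .
\]
The first formula is \cite[III (3.2)]{Mac}. The second is Birkhoff's formula combined with \cite[III (3.4) and III.4, Example 1]{Mac}. So in content $\bd$, the factor $K(\nu^{t-1},\nu^t)/b_{\nu^t}$ of \eqref{transf} is
\begin{equation}\label{factors}
\begin{aligned}
&q^{d_t/2}\,\mathsf h_{d_t}(\nu^{t-1},\nu^t)&&\text{if }t\in C,\\
&q^{d_t/2}\,\mathsf h_{d_t}(\nu^t,\nu^{t-1})\,b_{\nu^{t-1}}/b_{\nu^t}&&\text{if }t\in R .
\end{aligned}
\end{equation}

Take $M$ and $G$ as in Section \ref{polar}, and compositions $\alpha^t$ of the $d_t$. The invariants of the Young subgroup $\prod_t\mathfrak S_{\alpha^t}$ in $M/(M\cap J_r^+)$ form a component of $S/J_r^+$ for the shape in which each letter $t$ is split into letters of contents $\alpha^t_1,\alpha^t_2,\dots$. By Corollary \ref{positive}, their Hilbert series is given by \eqref{transf}, with $\mathsf h_{\alpha^t}$ in place of $\mathsf h_{d_t}$ in \eqref{factors}.

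By linearity of the Frobenius characteristic, the Hilbert series of the sign-isotypic part is obtained by using $\mathsf e_{d_t}$ instead. The involution $\omega$ identifies that part with $(S/J_r^-)_\bd$. Summing over $\bd$ for the staircase and applying Theorem \ref{thm2} gives the formula.
\end{proof}

\end{document}
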